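\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{model}{Model}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ex}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}
\newcommand{\eq}{\pi^{\ast}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
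\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\;}

\begin{document}

\title[A short proof of policy gradient convergence]
{A short proof of the convergence of policy gradient methods
to stable Nash policies in stochastic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giannou, Lotidis, Mertikopoulos and Vlatakis-Gkaragkounis proved that stable Nash policies of a stochastic game attract nearby policy gradient trajectories with high probability, and they obtained a mean square rate for second-order stationary (SOS) policies.
We give a short, self-contained proof of these results.
It rests on two observations.
First, by Cramer's rule, stable and SOS policies are always strict.
Second, near a strict policy, the squared distance from the iterates to a shrinking ball is a supermartingale up to summable errors.
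Confinement, convergence and the rate each follow from this one estimate in a few lines.
The argument needs less from the bias of the gradient estimates and gives a better rate:
for \textsc{Reinforce}, the $\bigoh(1/\sqrt{n})$ bound improves to $\bigoh(1/n^{1-\nu})$ for any $\nu\in(0,1)$ under a suitable exploration schedule.
We also recover finite-time convergence under lazy projections.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}
\label{sec:intro}
%======================================================================

In the stochastic games of Shapley \cite{Sha53}, each joint action has two effects: it pays the players now, and it influences the state in which they will play next.
A natural way to learn in such a game is for each player to follow an estimate of the gradient of their own value function.
These policy gradient dynamics need not converge in general, so one would like to know which equilibria attract them locally, and how fast.

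Giannou, Lotidis, Mertikopoulos and Vlatakis-Gkaragkounis \cite{GLMV22} gave an answer that allows for biased gradient estimates with growing variance.
Their main result is that stable Nash policies are locally attracting with arbitrarily high probability, with a polynomial mean square rate if the policy is second-order stationary (SOS) \cite[Theorems~1 and~2]{GLMV22}.
Their proof builds on \cite{MZ19,HIMM19} and has several stages.
The iterates are confined by tracking a squared martingale plus a submartingale along nested events.
A convergent subsequence is then extracted with the martingale law of large numbers and Doob's convergence theorem.
Gladyshev's lemma upgrades this to convergence, and Chung's lemma gives the rate.
Later work has used this result as a black box \cite{SRKK26} or followed a similar subsequence argument for other payoff criteria \cite{ZM24}; we know of no simpler proof in the literature.

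\para{Contributions and related work}
We replace these stages with the following argument.
\begin{enumerate}
\item
When one player deviates at one state, their value is a ratio of two affine functions of the size of the deviation.
This forces stable and SOS policies to be strict, so the drift towards them is bounded away from zero (Proposition~\ref{prop:sharp}).
\item
Such a drift keeps up with a ball around the equilibrium whose radius drops by a constant multiple of the step-size at each iteration.
Expanding one square bounds the distance from the iterates to this ball (Lemma~\ref{lem:energy}).
\item
Starting the ball at time $1$ gives confinement.
Starting it late gives almost sure convergence.
Starting it just in time to collapse at time $n$ gives the rate.
\end{enumerate}
The only probabilistic input is the maximal inequality for nonnegative supermartingales.
We use no martingale limit theorem and no lemma on numerical recursions.
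On the game side, we need neither gradient dominance nor a bound on the mismatch coefficient.

Several ingredients have precedents.
In single-state games, stability is known to be equivalent to strictness; see \cite[Proposition~5.2]{MZ19} and \cite[Proposition~A.6]{GVM21}.
The behavior of values under single-state deviations is the mechanism behind the line theorem of Dadashi et al.\ \cite{DTLSB19}.
Zhang, Ren and Li \cite{ZRL21} showed that exact gradient play approaches a strict policy by a fixed amount per step, which is the motion of our ball.
Law, Walton and Yang \cite{LWY22} showed that a non-vanishing drift yields fast rates and tolerates a small persistent bias, assuming a global drift condition and uniformly sub-exponential noise.
Lyapunov functions that are flat on a ball appear in Bottou's confinement argument \cite{Bot98}, and compensating for summable errors to obtain a supermartingale is a device familiar from Robbins and Siegmund \cite{RS71}.
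What we have not seen before is the strictness of stable and SOS policies in stochastic games, and the use of a shrinking ball to obtain all three conclusions from second moments alone.

For completeness, we also prove the finite-time theorem of \cite{GLMV22} and the required facts about \textsc{Reinforce}.
These two proofs (Appendices~\ref{app:strict} and~\ref{app:reinforce}) are streamlined versions of arguments in \cite{GLMV22,MZ19}, and Theorems~\ref{thm:stable} and~\ref{thm:SOS} do not depend on them.

%======================================================================
\section{Preliminaries}
\label{sec:prelims}
%======================================================================

\subsection{The game}

There are $N$ players, a finite state space $\cS$, and finite action sets $\cA_i$, not all of them singletons.
An episode starts at a state drawn from a distribution $\rho$.
If the profile $\alpha\in\prod_i\cA_i$ is played at $s$, player $i$ receives $R_i(s,\alpha)\in[-1,1]$.
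The game then moves to $s'$ with probability $P(s'\mid s,\alpha)$, or stops with the remaining probability, which is at least $\zeta>0$.

Stationary policy profiles form the polytope $\Pi=\prod_i\Delta(\cA_i)^{\cS}$, whose Euclidean diameter we denote by $d$.
An episode $\tau=(s_t,\alpha_t)_{0\le t<L}$ has total reward $R_i(\tau)=\sum_{t<L}R_i(s_t,\alpha_t)$.
Its probability $\prob^{\pi}(\tau)$ under $\pi\in\Pi$ is a constant times the monomial $\prod_{t<L}\prod_i\pi_i(\alpha_{i,t}\mid s_t)$.
The \emph{value} of player $i$ and the \emph{gradient field} of the game are
\begin{equation}
\label{eq:value}
V_i(\pi)=\sum\nolimits_{\tau}\prob^{\pi}(\tau)R_i(\tau),
\qquad
v(\pi)=\bigl(\nabla_{\pi_i}V_i(\pi)\bigr)_{i=1}^{N}.
\end{equation}
At any point of the ambient space whose blocks $\pi_i(\cdot\mid s)$ have $\ell^1$-norm below $1+\eta$, the episodes of length $L$ contribute at most $L(1+\eta)^{NL}(1-\zeta)^{L-1}$ in absolute value to this power series.
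For small $\eta$ this is summable, so $V_i$ is analytic near $\Pi$.
In particular, $v$ is Lipschitz on $\Pi$ and $G\coloneqq\max_{\Pi}\norm{v}$ is finite.%
\footnote{Another smooth extension of $V_i$ beyond $\Pi$ would only change $v$ by vectors orthogonal to $\Pi-\Pi$. The proofs of our three theorems apply verbatim to any such extension.}

\subsection{Solution concepts}

A profile $\eq\in\Pi$ is a \emph{Nash policy} if $V_i(\eq)\ge V_i(\pi_i;\eq_{-i})$ for all $i$ and all $\pi_i$.
We use the refinements of \cite{GLMV22}.

\begin{definition}
A Nash policy $\eq$ is
\begin{itemize}
\item \emph{stable} if $\ip{v(\pi)}{\pi-\eq}<0$ for all $\pi\in\Pi\setminus\{\eq\}$ near $\eq$;
\item \emph{SOS} if $(\pi-\eq)^{\top}\Jac_v(\eq)(\pi-\eq)<0$ for all $\pi\in\Pi\setminus\{\eq\}$;
\item \emph{strict} if it is deterministic and $\ip{v(\eq)}{\pi-\eq}<0$ for all $\pi\in\Pi\setminus\{\eq\}$.
\end{itemize}
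\end{definition}

Neighborhoods and balls are taken relative to $\Pi$, and neighborhoods are assumed to be Borel.
We call a neighborhood $\cB$ of $\eq$ a \emph{basin with margin} $c>0$ if
\begin{equation}
\label{eq:sharp}
\ip{v(\pi)}{\pi-\eq}\le-2c\,\norm{\pi-\eq}
\qquad\text{for all }\pi\in\cB.
\end{equation}
The rate in \cite{GLMV22} is stated in terms of the quadratic version of this inequality: for some $\mu>0$,
\begin{equation}
\label{eq:strong}
\ip{v(\pi)}{\pi-\eq}\le-\mu\,\norm{\pi-\eq}^2
\qquad\text{for all }\pi\in\cB.
\end{equation}

Let $\cZ$ be the finite set of \emph{elementary deviations} from $\eq$.
These are the unit vectors $z=(e_{i,s,\beta}-e_{i,s,\alpha})/\sqrt2$, where $\alpha\neq\beta$ are actions of player $i$ with $\eq_i(\alpha\mid s)>0$, and $e$ denotes the standard basis.
If $\eq$ is deterministic, every $\pi\in\Pi$ can be written as
\begin{equation}
\label{eq:cone}
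\pi-\eq=\sum\nolimits_{z\in\cZ}\lambda_z z
\qquad\text{with}\qquad
0\le\lambda_z\le\sqrt2\,\norm{\pi-\eq},
\end{equation}
by taking $\lambda_z=\sqrt2\,\pi_i(\beta\mid s)$.
The following is proved in Appendix~\ref{app:solutions}.

\begin{proposition}
\label{prop:sharp}
Let $\eq$ be a Nash policy.
\begin{enumerate}
\item[\textup{(a)}] If $\eq$ is stable or SOS, then it is strict.
\item[\textup{(b)}] If $\eq$ is strict, then it has a basin $\cB$, with some margin $c>0$, such that $\ip{v(\pi)}{z}\le-2c$ for all $\pi\in\cB$ and $z\in\cZ$.
\item[\textup{(c)}] If $\eq$ is strict, then every neighborhood satisfying \eqref{eq:strong} is a basin.
\end{enumerate}
\end{proposition}

\begin{remark}
The authors of \cite{GLMV22} leave open whether \eqref{eq:strong} can hold near a Nash policy without \eqref{eq:sharp}.
It cannot, because \eqref{eq:strong} implies stability.
On the other hand, a strict policy need not be SOS: with one player and $\zeta=1$, the Jacobian of $v$ vanishes.
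\end{remark}

%======================================================================
\section{Policy gradient methods}
\label{sec:model}
%======================================================================

After episode $n=1,2,\dots$, the players form an estimate $\hat v_n$ of $v(\pi_n)$ and set
\begin{equation}
\label{eq:PG}
\tag{PG}
\pi_{n+1}=\proj_{\Pi}(\pi_n+\gamma_n\hat v_n),
\qquad
\gamma_n=\gamma/(n+m)^p,
\end{equation}
where $\proj_\Pi$ is the Euclidean projection, $\gamma>0$ and $m\ge0$.
Let $\cF_n$ be the history before $\hat v_n$ is drawn.
Write $\hat v_n=v(\pi_n)+b_n+U_n$, where the bias $b_n$ is $\cF_n$-measurable and $\ex[U_n\mid\cF_n]=0$.
We assume that $\norm{b_n}\le B_n$ and $\ex[\norm{U_n}^2\mid\cF_n]\le\sigma_n^2$ for deterministic $B_n,\sigma_n\ge0$, and that
\begin{equation}
\label{eq:H}
\tag{H}
B_n\to0,
\qquad
\sigma_n\le\sigma\,(n+m)^{\ell_\sigma},
\qquad
\tfrac12+\ell_\sigma<p\le1.
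\end{equation}
Here the sequence $(B_n)$ and the constants $\sigma,\ell_\sigma\ge0$ do not depend on $\gamma$ or $m$.

The hypotheses of \cite{GLMV22} are $B_n=\bigoh(n^{-\ell_b})$ and $\sigma_n=\bigoh(n^{\ell_\sigma})$, with $p\in(1/2,1]$, $p+\ell_b>1$ and $p-\ell_\sigma>1/2$.
They imply \eqref{eq:H}.
That paper considers three sources of gradient estimates.

\begin{model}[Exact gradients]
\label{mod:full}
The players observe $\hat v_n=v(\pi_n)$.
\end{model}

\begin{model}[Stochastic gradients]
\label{mod:stoch}
The estimates are unbiased and have uniformly bounded conditional variance.
\end{model}

\begin{model}[Observed rewards]
\label{mod:value}
Given $\varepsilon_n\in(0,1]$, each player mixes their policy with the uniform one, playing $\hat\pi_{i,n}=(1-\varepsilon_n)\pi_{i,n}+\varepsilon_n\mathrm{Unif}(\cA_i)$ at every state.
From the resulting episode $\tau$, they compute the \textsc{Reinforce} estimate \cite{Wil92}
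\[
\hat v_{i,n}=R_i(\tau)\sum\nolimits_{t<L}\nabla_{\hat\pi_{i,n}}\log\hat\pi_{i,n}(\alpha_{i,t}\mid s_t).
\]
\end{model}

\begin{lemma}
\label{lem:reinforce}
In Model~\ref{mod:value}, one may take $B_n=K\varepsilon_n$ and $\sigma_n^2=K/\varepsilon_n$, where $K$ depends only on the game.
\end{lemma}

%======================================================================
\section{Convergence analysis and results}
\label{sec:results}
%======================================================================

The theorems below are numbered as in \cite{GLMV22} and proved in the appendices.
In each of them, the set of initial conditions is chosen before the confidence level.

\subsection{Convergence to stable policies}

\begin{theorem}
\label{thm:stable}
Let $\eq$ be a stable Nash policy, and run \eqref{eq:PG} under \eqref{eq:H}.
There is a neighborhood $\cU$ of $\eq$ such that, for every $\delta>0$,
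\[
\prob(\pi_n\to\eq\mid\pi_1\in\cU)\ge1-\delta
\]
whenever $\gamma$ is small enough, or $m$ is large enough, in terms of $\delta$.
\end{theorem}

\subsection{The rate at second-order stationary policies}

\begin{theorem}
\label{thm:SOS}
Let $\eq$ be an SOS \textup(or merely strict\textup) Nash policy, and let $\cB$ be any neighborhood of $\eq$ satisfying \eqref{eq:strong}.
Run \eqref{eq:PG} under \eqref{eq:H}, and let $\cE=\{\pi_n\in\cB\text{ for all }n\}$.
\begin{enumerate}
\item
There is a neighborhood $\cU$ of $\eq$ such that, for every $\delta>0$, we have $\prob(\cE\mid\pi_1\in\cU)\ge1-\delta$ whenever $\gamma$ is small enough, or $m$ is large enough, in terms of $\delta$.
\item
Almost surely on $\cE$, we have $\pi_n\to\eq$. Moreover, if $\prob(\cE)>0$, then
\begin{equation}
\label{eq:rate}
\ex\bigl[\norm{\pi_n-\eq}^2\bigm|\cE\bigr]=\bigoh\bigl(1/n^{p-2\ell_\sigma}\bigr).
\end{equation}
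\end{enumerate}
\end{theorem}

With $q=\min\{\ell_b,p-2\ell_\sigma\}$, the rate stated in \cite{GLMV22} is $\bigoh(1/n^{2\mu\gamma})$ if $p=1$ and $2\mu\gamma<q$, and $\bigoh(1/n^q)$ otherwise.
Both exponents are at most $p-2\ell_\sigma$, so \eqref{eq:rate} implies that rate in every case, including the borderline case $2\mu\gamma=q$.

\subsection{Finite-time convergence to deterministic policies}

The lazy variant of \eqref{eq:PG} is
\begin{equation}
\label{eq:LPG}
\tag{LPG}
y_{n+1}=y_n+\gamma_n\hat v_n,
\qquad
\pi_n=\proj_\Pi(y_n).
\end{equation}
In \cite{GLMV22}, the next result is phrased for deterministic Nash policies under the standing genericity convention that these are strict.

\begin{theorem}
\label{thm:strict}
Let $\eq$ be a strict Nash policy, and run \eqref{eq:LPG} under \eqref{eq:H}.
There is an unbounded open set $\cW\ni\eq$ such that, for every $\delta>0$, we have $\prob(\pi_n\to\eq\mid y_1\in\cW)\ge1-\delta$ whenever $\gamma$ is small enough.
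Almost surely on the event $\{\pi_n\to\eq\}$, we have $\pi_n=\eq$ for all large $n$.
\end{theorem}

\begin{corollary}
\label{cor:models}
Let $p\in(1/2,1]$. Theorems~\ref{thm:stable}--\ref{thm:strict} apply to
\begin{itemize}
\item Models~\ref{mod:full} and~\ref{mod:stoch}, where \eqref{eq:rate} is $\bigoh(1/n^{p})$;
\item Model~\ref{mod:value} with $\varepsilon_n=\varepsilon/(n+m)^{\nu}$ and $0<\nu<2p-1$, where \eqref{eq:rate} is $\bigoh(1/n^{p-\nu})$.
\end{itemize}
\end{corollary}

Indeed, \eqref{eq:H} holds with $B_n=0$ and $\ell_\sigma=0$ in the first case.
By Lemma~\ref{lem:reinforce}, it holds with $B_n=K\varepsilon/n^{\nu}$ and $\ell_\sigma=\nu/2$ in the second.
The choice $p=1$, $\nu=1/2$ gives the $\bigoh(1/\sqrt n)$ rate of \cite{GLMV22}, and smaller values of $\nu$ improve on it.
As in that paper, the rate concerns the iterates $\pi_n$ and not the exploration policies $\hat\pi_n$.

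%======================================================================
\section{Concluding remarks}
%======================================================================

In tabular stochastic games, stability already forces a drift that does not vanish at equilibrium.
Half of this drift absorbs the bias and the other half pays for shrinking the ball.
This is why $\ell_b$, $\mu$ and $\gamma$ are absent from the exponent in \eqref{eq:rate}.
It also shows that mixed equilibria are never stable or SOS, so their study requires other conditions.
Proposition~\ref{prop:sharp} relies on the tabular parametrization, which is the setting of \cite{GLMV22}.
For regularized payoffs or other policy classes it may fail, and a rate analysis based on \eqref{eq:strong} alone remains the appropriate tool there.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

%======================================================================
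\section{Convergence to stable policies}
\label{app:stable}
%======================================================================

In this appendix and the next, $\cB$ is a basin of $\eq$ with margin $c$, and $\cE=\{\pi_n\in\cB\text{ for all }n\}$.
We write $[x]_+=\max\{x,0\}$ and set
\[
\omega_n=2d\,\gamma_n[B_n-c]_++\gamma_n^2\,(G+B_n+\sigma_n+c)^2.
\]
By \eqref{eq:H}, the first term vanishes beyond an index that does not depend on $\gamma$ or $m$.
The second is at most a constant times $\gamma^2(n+m)^{-2(p-\ell_\sigma)}$, and $2(p-\ell_\sigma)>1$.
Hence
\begin{equation}
\label{eq:errors}
\sum\nolimits_n\omega_n<\infty,
\qquad\text{and}\qquad
\sum\nolimits_n\omega_n\to0
\quad\text{as $\gamma\to0$ or $m\to\infty$.}
\end{equation}
We will use Ville's maximal inequality: a nonnegative supermartingale $(X_n)_{n\ge k}$ satisfies $\prob(\sup_{n\ge k}X_n>a)\le\ex[X_k]/a$ for all $a>0$.

\subsection{Energy inequality for a shrinking ball}

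\begin{lemma}
\label{lem:energy}
Fix $k\ge1$ and $r\ge0$ such that $\norm{\pi_k-\eq}\le r$ almost surely.
For $n\ge k$, let
\[
r_n=\Bigl[r-c\sum\nolimits_{j=k}^{n-1}\gamma_j\Bigr]_+,
\qquad
D_n=\bigl[\norm{\pi_n-\eq}-r_n\bigr]_+,
\]
and let $\theta=\inf\{n\ge k:\pi_n\notin\cB\}$.
Then, for all $n\ge k$ and $\eta>0$,
\begin{equation}
\label{eq:bounds}
\ex[D_{n\wedge\theta}^2]\le\sum_{j=k}^{n-1}\omega_j
\qquad\text{and}\qquad
\prob\Bigl(\sup_{j\ge k}D_{j\wedge\theta}>\eta\Bigr)\le\frac{1}{\eta^2}\sum_{j\ge k}\omega_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_n$ be the nonnegative multiple of $\pi_n-\eq$ that has length $D_n$, so that $\norm{\pi_n-\eq-w_n}\le r_n$.
Since the projection is nonexpansive and fixes $\eq$,
\[
\norm{\pi_{n+1}-\eq}\le\norm{\pi_n-\eq+\gamma_n\hat v_n}\le r_n+\norm{w_n+\gamma_n\hat v_n}.
\]
As $r_{n+1}\ge r_n-c\gamma_n$, this gives $D_{n+1}\le\norm{w_n+\gamma_n\hat v_n}+c\gamma_n$.
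Square this, and use $\norm{w_n+\gamma_n\hat v_n}\le D_n+\gamma_n\norm{\hat v_n}$ in the cross term:
\[
D_{n+1}^2\le D_n^2+2\gamma_n\bigl(\ip{\hat v_n}{w_n}+cD_n\bigr)+\gamma_n^2\bigl(\norm{\hat v_n}+c\bigr)^2.
\]
If $\pi_n\in\cB$, then $\ip{v(\pi_n)}{w_n}\le-2cD_n$ by \eqref{eq:sharp}, and therefore
\[
\ex[\ip{\hat v_n}{w_n}+cD_n\mid\cF_n]\le(B_n-c)D_n\le d\,[B_n-c]_+.
\]
Also, $\ex[(\norm{\hat v_n}+c)^2\mid\cF_n]\le(G+B_n+\sigma_n+c)^2$ by the triangle inequality in $L^2$.
Thus
\[
\ex[D_{n+1}^2\mid\cF_n]\le D_n^2+\omega_n
\qquad\text{on }\{\theta>n\}.
\]
It follows that $X_n=D_{n\wedge\theta}^2+\sum_{j\ge n}\omega_j$ is a nonnegative supermartingale.
Since $D_k=0$, it starts at $X_k=\sum_{j\ge k}\omega_j$.
The first bound is $\ex[X_n]\le X_k$, and the second follows from Ville's inequality.
\end{proof}

\subsection{Confinement and convergence}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
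By Proposition~\ref{prop:sharp}, $\eq$ has a basin. Let $\cB$ be any basin.

\emph{Confinement.}
Choose $r>0$ so that $\cB$ contains the closed ball of radius $2r$ around $\eq$, and let $\cU$ be the ball of radius $r$.
Condition on $\{\pi_1\in\cU\}$; this event is in $\cF_1$, so the assumptions on $\hat v_n$ are preserved.
Apply Lemma~\ref{lem:energy} with $k=1$.
If $\cE$ fails, then $\theta<\infty$ and $D_\theta>2r-r=r$.
Hence
\[
\prob(\cE^{\mathsf c}\mid\pi_1\in\cU)\le r^{-2}\sum\nolimits_{j\ge1}\omega_j.
\]
By \eqref{eq:errors}, this is at most $\delta$ if $\gamma$ is small enough or $m$ is large enough.

\emph{Convergence.}
Apply Lemma~\ref{lem:energy} with $r=d$ and any $k$.
On $\cE$ we have $\theta=\infty$, and $r_n=0$ for all large $n$ because $\sum_n\gamma_n=\infty$.
So, for every $\eta>0$,
\[
\prob\bigl(\cE\cap\{\limsup\nolimits_n\norm{\pi_n-\eq}>\eta\}\bigr)\le\eta^{-2}\sum\nolimits_{j\ge k}\omega_j.
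\]
Letting $k\to\infty$ and then $\eta\to0$ shows that $\pi_n\to\eq$ almost surely on $\cE$.
\end{proof}

%======================================================================
\section{The rate at second-order stationary policies}
\label{app:SOS}
%======================================================================

\begin{proof}[Proof of Theorem~\ref{thm:SOS}]
By Proposition~\ref{prop:sharp}, the given neighborhood $\cB$ is a basin.
The preceding proof therefore gives every claim except \eqref{eq:rate}.

Fix $\gamma$ and $m$.
For large $n$, let $k<n$ be the largest index with $c\sum_{j=k}^{n-1}\gamma_j\ge d$.
Since $\gamma/(j+m)\le\gamma_j\le\gamma$ and $k$ is maximal,
\begin{equation}
\label{eq:window}
\gamma\log\frac{n+m}{k+m}\le\sum_{j=k}^{n-1}\gamma_j\le\frac dc+\gamma.
\end{equation}
In particular, $n/k$ stays bounded.
As $\omega_j/\gamma_j=\bigoh(1/j^{p-2\ell_\sigma})$, the upper bound in \eqref{eq:window} gives $\sum_{j=k}^{n-1}\omega_j=\bigoh(1/n^{p-2\ell_\sigma})$.
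Now apply Lemma~\ref{lem:energy} with this $k$ and $r=d$.
We have $r_n=0$, and $\theta=\infty$ on $\cE$, so
\[
\ex\bigl[\norm{\pi_n-\eq}^2\,\mathbf 1_{\cE}\bigr]
\le\ex[D_{n\wedge\theta}^2]
\le\sum\nolimits_{j=k}^{n-1}\omega_j
=\bigoh\bigl(1/n^{p-2\ell_\sigma}\bigr).
\]
Dividing by $\prob(\cE)$ gives \eqref{eq:rate}.
\end{proof}

%======================================================================
\section{Finite-time convergence to strict policies}
\label{app:strict}
%======================================================================

Here we use Doob's inequality: $\ex[\sup_n\norm{M_n}^2]\le4\sup_n\ex[\norm{M_n}^2]$ for every martingale $(M_n)$ with values in a Euclidean space.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Take $\cB$ and $c$ from Proposition~\ref{prop:sharp}(b), and let $h(y)=\max_{z\in\cZ}\ip{y-\eq}{z}$.
If $\pi=\proj_\Pi(y)$, then $\ip{y-\pi}{\pi-\eq}\ge0$.
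Thus \eqref{eq:cone} gives $\norm{\pi-\eq}^2\le\ip{y-\eq}{\pi-\eq}\le h(y)\sum_z\lambda_z$, and hence
\begin{equation}
\label{eq:proj}
\norm{\proj_\Pi(y)-\eq}\le\sqrt2\,|\cZ|\,[h(y)]_+.
\end{equation}
So we can fix $\eta>0$ such that $h(y)<2\eta$ implies $\proj_\Pi(y)\in\cB$.
The set $\cW=\{h<\eta\}$ is open, and it contains $t\eq$ for all $t\ge1$.

Put $\Xi=2\sup_n\norm{\sum_{j\le n}\gamma_jU_j}+\sum_j\gamma_j[B_j-c]_+$.
By Doob's inequality,
\[
\ex[\Xi\mid\cF_1]\le4\Bigl(\sum\nolimits_j\gamma_j^2\sigma_j^2\Bigr)^{1/2}+\sum\nolimits_j\gamma_j[B_j-c]_+.
\]
By \eqref{eq:H}, the right side is at most a constant times $\gamma$.
Thus $\Xi$ is almost surely finite, and $\prob(\Xi<\eta\mid y_1\in\cW)\ge1-\delta$ for small $\gamma$ by Markov's inequality.

If $\pi_j\in\cB$, then $\ip{v(\pi_j)+b_j}{z}\le-c+[B_j-c]_+$ for all $z\in\cZ$.
Summing the increments of \eqref{eq:LPG}, we obtain
\begin{equation}
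\label{eq:score}
h(y_n)\le h(y_k)+\Xi-c\sum\nolimits_{j=k}^{n-1}\gamma_j
\qquad\text{whenever }\pi_k,\dots,\pi_{n-1}\in\cB.
\end{equation}
Suppose that $\Xi<\infty$ and $\pi_n\in\cB$ for all large $n$.
Then $h(y_n)\to-\infty$ by \eqref{eq:score}, so $\pi_n=\eq$ for all large $n$ by \eqref{eq:proj}.
This proves the second claim.
For the first, let $y_1\in\cW$ and $\Xi<\eta$.
Induction on $n$ in \eqref{eq:score}, with $k=1$, gives $h(y_n)<2\eta$ and $\pi_n\in\cB$ for all $n$, so the same conclusion holds.
\end{proof}

%======================================================================
\section{Bias and variance of \textsc{Reinforce}}
\label{app:reinforce}
%======================================================================

\begin{proof}[Proof of Lemma~\ref{lem:reinforce}]
Condition on $\cF_n$ and drop the index $n$.
Differentiating the power series \eqref{eq:value} term by term gives $\ex[\hat v]=v(\hat\pi)$.
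Since $v$ is Lipschitz and $\norm{\hat\pi-\pi}\le d\varepsilon$, the bias is $\bigoh(\varepsilon)$.

For the variance, let $u_t=1/\hat\pi_i(\alpha_{i,t}\mid s_t)$, so that $u_t\le|\cA_i|/\varepsilon$.
As $|R_i(\tau)|\le L$,
\[
\norm{\hat v_i}^2\le L^2\Bigl(\sum\nolimits_{t<L}u_t\Bigr)^2\le\frac{|\cA_i|}{\varepsilon}\sum\nolimits_{t<L}L^3u_t.
\]
Step $t$ is reached with probability at most $(1-\zeta)^t$.
Given the play up to $s_t$, the mean of $u_t$ is $|\cA_i|$.
Given the play up to and including $\alpha_t$, at least $j$ further steps occur with probability at most $(1-\zeta)^j$, so the mean of $L^3$ is at most $C(t+1)^3$ for some $C=C(\zeta)$.
Therefore
\[
\ex[\norm{\hat v_i}^2]\le\frac{C|\cA_i|^2}{\varepsilon}\sum\nolimits_{t\ge0}(t+1)^3(1-\zeta)^t=\bigoh(1/\varepsilon).
\]
Summing over $i$ bounds the second moment of $\hat v$, and hence its variance.
\end{proof}

%======================================================================
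\section{Solution concepts}
\label{app:solutions}
%======================================================================

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a)
Let $z\in\cZ$ be a deviation of player $i$ at state $s$.
Then $\eq+tz\in\Pi$ for small $t\ge0$; put $f(t)=V_i(\eq+tz)$.

Conditioning on the first step shows that the vector $u$ of player $i$'s values, indexed by the initial state, solves $(I-P_\pi)u=R_{i,\pi}$.
Here $P_\pi$ and $R_{i,\pi}$ are the transition matrix and the vector of mean rewards under $\pi$.
The matrix $I-P_\pi$ is invertible because the rows of $P_\pi$ sum to at most $1-\zeta$.
Along $\pi=\eq+tz$, only equation $s$ of this system varies, and it is affine in $t$.
So every determinant in Cramer's rule is affine in $t$.
Averaging over $\rho$, we get $f(t)=(a+bt)/(1+\kappa t)$ for some constants $a,b,\kappa$.
Consequently,
\[
\ip{v(\eq+tz)}{z}=f'(t)=\frac{f'(0)}{(1+\kappa t)^2},
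\qquad
z^{\top}\Jac_v(\eq)\,z=f''(0)=-2\kappa f'(0).
\]
Since $\eq$ is Nash, $f'(0)\le0$.
If $f'(0)=0$, the first identity rules out stability and the second rules out the SOS property.
Hence $\ip{v(\eq)}{z}<0$ for every $z\in\cZ$.

If $\eq$ gave positive probability to two actions of some player at some state, $\cZ$ would contain a pair $\pm z$, which is now impossible.
So $\eq$ is deterministic, and it is strict by \eqref{eq:cone}.

(b)
Strictness gives $\ip{v(\eq)}{z}<0$ for each of the finitely many $z\in\cZ$.
By continuity, there are $c>0$ and a neighborhood $\cB$ on which $\ip{v(\pi)}{z}\le-2c$ for all $z\in\cZ$.
For $\pi\in\cB$, \eqref{eq:cone} and the triangle inequality then give
\[
\ip{v(\pi)}{\pi-\eq}\le-2c\sum\nolimits_z\lambda_z\le-2c\,\norm{\pi-\eq}.
\]

(c)
By (b), the inequality in \eqref{eq:sharp} holds with some margin $c$ on a ball of some radius $r>0$ around $\eq$.
Outside this ball, \eqref{eq:strong} gives $\ip{v(\pi)}{\pi-\eq}\le-\mu r\norm{\pi-\eq}$.
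So the neighborhood is a basin with margin $\min\{c,\mu r/2\}$.
\end{proof}

\end{document}
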